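\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf\Phi}
\newcommand{\bU}{\mathbf U}

\title[Self-similar blow up for the supercritical wave equation]{Short proofs of existence and stability of self-similar blow up for the supercritical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of J.~Kim on self-similar blow up for
$$\Phi_{tt}-\Delta\Phi=|\Phi|^{p-1}\Phi$$
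in the energy supercritical range. The profiles come from the intermediate value theorem, applied to one angle. Their non-radial finite codimensional stability comes from the implicit function theorem, applied to the map which solves the equation for half of the remaining time and rescales. One clause of the existence theorem turns out to be true only for $d\le6$. We disprove it for $d\ge7$ and prove a substitute valid in all dimensions.
\end{abstract}

\maketitle

\textbf{Keywords:} Semi-linear wave equation, Self-similar blow up, Shooting, Renormalization, Stable manifold

\section{Introduction}

\subsection{Setting of the problem}
Let $d\ge3$, $p>1$ and $f(z)=|z|^{p-1}z$. The focusing wave equation
\begin{equation}\label{NLW}
\Phi_{tt}-\Delta\Phi=f(\Phi),\qquad (t,x)\in\R\times\R^d,
\end{equation}
is invariant under $\Phi\mapsto\lambda^\alpha\Phi(\lambda t,\lambda x)$. The scaling exponent and the critical regularity are
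$$\alpha=\frac2{p-1},\qquad s_c=\frac d2-\alpha .$$
Put $y=x/(T-t)$, $\rho=|y|$ and $\Lambda=\alpha+y\cdot\nabla$. Then $(T-t)^{-\alpha}u(y)$ solves \eqref{NLW} exactly when
\begin{equation}\label{profile}
\Delta u+f(u)=\Lambda(\Lambda+1)u .
\end{equation}
Throughout the paper we work in the energy supercritical range
\begin{equation}\label{range}
1<s_c<\tfrac32 ,
\end{equation}
which for $d=3$ means $p>5$.

Kim \cite{K} constructed a sequence of smooth solutions of \eqref{profile} which concentrate on a soliton. He also showed that for $d=3$ each of them governs the blow up of a finite codimensional family of finite energy solutions. Our purpose is to prove these two results by a much shorter route. We refer to the statements in the arXiv version of \cite{K}, and we use none of its lemmas.

\subsection{Existence of self-similar profiles}
The radial equation \eqref{profile} was studied by Kavian and Weissler \cite{KW}. Countably many smooth solutions were found by Bizo\'n, Maison and Wasserman \cite{BMW} for $d=3$ and odd $p$, and by Dai and Duyckaerts \cite{DD} in the whole range \eqref{range}. Two stationary solutions of \eqref{NLW} describe their shape. The first is singular:
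$$u_\infty=b\rho^{-\alpha},\qquad b=b_\infty=\big(\alpha(d-2-\alpha)\big)^{\alpha/2}.$$
The second is the soliton $Q$, the regular radial solution of $\Delta Q+Q^p=0$ with $Q(0)=1$. It satisfies $Q=u_\infty+O(\rho^{1-d/2})$ at infinity. We write $Q_\mu=\mu^{-\alpha}Q(\cdot/\mu)$.

\begin{theorem}[Excited profiles]\label{T1}
Assume \eqref{range}. There is $N$ such that, for each $n\ge N$, equation \eqref{profile} has a positive radial solution $u_n\in C^\infty(\R^d)$ for which $\Lambda u_n$ has exactly $n$ zeros in $(0,\infty)$. These solutions have the following properties.

\smallskip\noindent\emph{(i) Behaviour at infinity.} For every $\rho_0>0$,
$$\lim_{n\to\infty}\ \sup_{\rho\ge\rho_0}(1+\rho^\alpha)|u_n-u_\infty|=0 .$$
\emph{(ii) Behaviour at the origin.} There are $\mu_n\to0$ such that
\begin{equation}\label{rel}
\lim_{n\to\infty}\ \sup_{\rho\ge0}\Big|\frac{u_n}{Q_{\mu_n}}-1\Big|=0 .
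\end{equation}
If $d\le6$, then also
\begin{equation}\label{abs}
\lim_{n\to\infty}\ \sup_{\rho\ge0}|u_n-Q_{\mu_n}|=0 .
\end{equation}
\end{theorem}

\subsection{Non-linear stability}
Stability of self-similar blow up inside the light cone was developed by Donninger and Sch\"orkhuber; see \cite{DS}, and \cite{GS} for a result of finite codimension. Glogi\'c \cite{G} obtained stability in the whole space for corotational wave maps. The proof in \cite{K} also covers the whole space, and follows the scheme of Merle, Rapha\"el, Rodnianski and Szeftel (see \cite{MRRS}).

Let $d=3$. For a pair of functions $\phi=(\phi_0,\phi_1)$ put
$$\|\phi\|_{\cH^s}^2=\|\phi_0\|_{\dot H^s}^2+\|\phi_1\|_{\dot H^{s-1}}^2,\qquad
\cD_\lambda\phi=\big(\lambda^\alpha\phi_0(\lambda\,\cdot),\ \lambda^{\alpha+1}\phi_1(\lambda\,\cdot)\big).$$
Let $\X$ be the Hilbert space obtained by completing $C_c^\infty(\R^3,\R^2)$ for the norm
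$$\|\phi\|^2=\|\phi\|_{\cH^\sigma}^2+\|\phi\|_{\cH^2}^2,\qquad \sigma=\frac32-\frac3{2p}\in\Big(s_c,\frac32\Big).$$
It contains $H^\infty=\bigcap_mH^m(\R^3,\R^2)$ as a dense subspace.

\begin{theorem}[Finite codimensional stability]\label{T2}
Let $d=3$, $p>5$, $n\ge N$ and $P=(u_n,\Lambda u_n)$. Then $P\in\X$. There are a splitting $\X=\X^-\oplus Y$ into closed subspaces, with $Y\subset C_c^\infty$ of finite dimension, a number $\delta>0$, and a $C^1$ Lipschitz map $\Gamma:\{\|h\|<\delta\}\to Y$ with $\Gamma(0)=0$, such that the following holds. The set
$$\mathcal M=\big\{P+h+\Gamma(h)\ :\ h\in\X^-,\ \|h\|<\delta,\ P+h\in H^\infty\big\}$$
is a Lipschitz manifold of codimension $\dim Y$ in $H^\infty$, and its closure in $\X$ contains $P$. For every $T>0$, the solution of \eqref{NLW} with data in $\cD_{1/T}\mathcal M$ exists on $[0,T)$ and has a Type I blow up at the origin at time $T$:
\begin{equation}\label{typeI}
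(T-t)^\alpha\|\Phi(t)\|_{L^\infty}\to\|u_n\|_{L^\infty},\qquad (T-t)^\alpha\Phi(t,0)\to u_n(0)>0 .
\end{equation}
Define $(\Psi,\Omega)$ by
$$(\Phi,\Phi_t)(t,x)=\Big(\frac{(u_n+\Psi)(t,y)}{(T-t)^\alpha},\ \frac{(\Lambda u_n+\Omega)(t,y)}{(T-t)^{\alpha+1}}\Big).$$
Then, as $t\to T$:

\smallskip\noindent\emph{1. Subcritical norms.} For $0\le s<s_c$,
\begin{equation}\label{sub}
\|\Phi\|_{\dot H^s}+\mathbf 1_{s\ge1}\|\Phi_t\|_{\dot H^{s-1}}=O(1).
\end{equation}
\emph{2. Critical norm.} With constants $c_n,d_n>0$ depending only on the profile,
\begin{equation}\label{crit}
\big(\|\Phi\|_{\dot H^{s_c}}^2,\|\Phi_t\|_{\dot H^{s_c-1}}^2\big)=(c_n+o(1),d_n+o(1))\,|\log(T-t)| .
\end{equation}
\emph{3. Supercritical norms.} For $s_c<s\le2$,
\begin{equation}\label{super}
\|\Psi\|_{\dot H^s}+\|\Omega\|_{\dot H^{s-1}}\to0 .
\end{equation}
\end{theorem}

\noindent{\bf Comments on the results}

\medskip\noindent\emph{1. The construction of the profiles.}
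In \cite{K}, following \cite{CRS}, an inner and an outer family are built by inverting two linearized operators. They are then matched, and the zeros are counted separately. In the range \eqref{range}, the proofs in \cite{BMW,DD} shoot from both $\rho=0$ and $\rho=1$.

We take from \cite{BMW,DD} the self-adjoint form of the equation, the Lyapunov function and the use of a polar angle. Parts (i) and (ii) of Proposition \ref{interior} are also theirs, and we reprove them. The simplification is that the system \eqref{system} has integrable coefficients, both across the light cone and at infinity. It is therefore enough to shoot from the origin, and the angle which selects the profile also counts its zeros. A shooting from the origin alone appears in \cite{DD} for the endpoint $s_c=\frac32$.

\medskip\noindent\emph{2. The proof of stability.}
Working in an intersection of homogeneous Sobolev spaces, where the potential is compact, is an idea of Glogi\'c \cite{G}. Li \cite{L} uses a similar space for finite codimensional stability in the Schr\"odinger equation. Iterating a solve-and-rescale map is the renormalization method of \cite{BKL}, and a fixed time step also appears in \cite{O}. Section \ref{S:stab} follows Irwin's proof of the stable manifold theorem \cite{I}.

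We combine these ideas with an exponent $\sigma$ for which $\X$ contains the profile and H\"older's inequality maps the non-linear term into $H^1$. The equation is never written in similarity variables. Thus there is no generator or range condition to study, and no need for spherical harmonics, weighted energy estimates or a bootstrap. The three statements on Sobolev norms are read off from Duhamel's formula.

The proof uses only that $u_n$ is smooth and satisfies Proposition \ref{exterior}. Hence it applies, for large $n$, to any sequence as in Theorem \ref{T1}, including that of \cite{K}.

\medskip\noindent\emph{3. Restriction on the dimension in \eqref{abs}.}
In \cite{K}, the convergence \eqref{abs} is asserted on a small interval $[0,\rho_0]$ for every $d$. For $d\ge7$ this is false, whatever the profiles and the scales $\mu_n\to0$; see Proposition \ref{false}. The relative estimate \eqref{rel} replaces it. Theorem \ref{T2} is not affected.

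\medskip\noindent\emph{4. Manifold structure of the initial data.}
The manifold of \cite{K} is built around a dampened profile $\eta P_n$, with $P_n=\cD_{1/T}P$ and $T\ll1$. Let $\eta$ be any smooth function equal to $1$ on the unit ball, with $|\nabla^j\eta|\lesssim_j\langle x\rangle^{-2-j}$. By Lemma \ref{bounds}, $\cD_T(\eta P_n)=\eta(T\cdot)P$ lies in $H^\infty$ and tends to $P$ in $\X$ as $T\to0$.

So, for $T\ll1$, every $H^\infty$ perturbation of $\eta(T\cdot)P$ which is small in $\X$ can be moved into $\mathcal M$ by adding a small element of $Y$. By \eqref{sobolev2}, the weighted $W^{4,\infty}$ smallness required in \cite{K} implies smallness in $\X$. Finally, Lemma \ref{lipschitz} shows that $\Gamma$ is Lipschitz for a local $H^2\times H^1$ norm, and hence for the norm $\mathbb H$ used in \cite{K}.

\section{Notations}

In Sections \ref{S:ext}--\ref{S:shoot} all functions are radial, and $D=\rho\,\partial_\rho$. We put
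$$\gamma=s_c-1,\qquad \beta=\tfrac32-s_c,\qquad g(v)=f(v)-b^{p-1}v,\qquad G(v)=\int_b^vg .$$
By \eqref{range}, $\gamma$ and $\beta$ lie in $(0,\frac12)$. For $v>0$ with $v\ne b$ we have $(v-b)g(v)>0$ and $G(v)>0$. Also $G(v)\to\infty$ as $v\to\infty$, and
$$g'(b)=2(d-2-\alpha)=4\gamma+2\alpha>\gamma^2 .$$

From Section \ref{S:ren} on, $d=3$, so that $0<\alpha<\frac12$. We set $\kappa=\sigma-s_c>0$ and write $B_R$ for the ball of radius $R$ centred at the origin. The free wave group $S(t)$ is strongly continuous and unitary on $\X$. For every $s$,
\begin{equation}\label{scaling}
\|S(t)\phi\|_{\cH^s}=\|\phi\|_{\cH^s},\qquad \|\cD_\lambda\phi\|_{\cH^s}=\lambda^{s-s_c}\|\phi\|_{\cH^s}.
\end{equation}
Since $\sigma<\frac32<2$, elements of $\X$ have locally integrable Fourier transforms. They belong to $H^2\times H^1$ on each ball, and Sobolev's inequality gives
\begin{equation}\label{sobolev}
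\|\phi_0\|_{L^{2p}}+\|\phi_0\|_{L^\infty}+\|\nabla\phi_0\|_{L^6}\lesssim\|\phi\| .
\end{equation}

\section{Construction of exterior solutions}\label{S:ext}

In this section we write the profile equation as a system for which the light cone is harmless, and we solve it outside the cone.

\medskip\noindent\underline{\emph{Emden--Fowler variable}}. Put $v=\rho^\alpha u$. Then $\Lambda u=\rho^{-\alpha}Dv$, and \eqref{profile} becomes
\begin{equation}\label{EF}
D^2v+2\gamma Dv+g(v)=\rho^2(D^2v+Dv).
\end{equation}
\underline{\emph{First order system}}. Let
$$m=\rho^{1+2\gamma}|1-\rho^2|^\beta,\qquad k=\frac m{\rho^2(1-\rho^2)},\qquad w=mv' .$$
Since $m'/m=(1+2\gamma-2\rho^2)/(\rho(1-\rho^2))$, equation \eqref{EF} is equivalent for $\rho\ne1$ to
\begin{equation}\label{system}
v'=\frac wm,\qquad w'=-k\,g(v).
\end{equation}
Near $\rho=1$ the coefficients $1/m$ and $k$ have sizes $|1-\rho|^{-\beta}$ and $|1-\rho|^{\beta-1}$. At infinity both are $O(\rho^{-2})$. So \emph{both are integrable on $(\rho_0,\infty)$ for every $\rho_0>0$}.

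Consequently, Picard iteration and Gronwall's lemma give local existence, uniqueness and continuous dependence for absolutely continuous solutions of \eqref{system}, at $\rho=1$ as at any other point. In particular, a solution which takes the value $(b,0)$ is constant.

\begin{proposition}[Exterior solutions]\label{exterior}
There are $\varepsilon_0,C>0$ with the following property. Let $(v,w)$ solve \eqref{system} near $\rho=1$, with $w(1)=0$ and $0<|v(1)-b|\le\varepsilon_0$. Then $v$ is smooth near $1$ and extends to $[1,\infty)$, where
$$|v-b|\le C|v(1)-b|<\frac b2,\qquad v'\ne0 .$$
Moreover $(v,w)=(A,B)+O(\rho^{-1})$ at infinity, with $A>0$ and $B\ne0$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (The light cone): Write $m=|1-\rho|^\beta\tilde m$, with $\tilde m$ smooth and positive, and let $\varphi=\tilde m\,g(v)/(\rho^2(1+\rho))$. Integrating the second equation of \eqref{system} from $1$ gives, on both sides of $1$,
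$$v'(\rho)=\frac1{\tilde m(\rho)}\int_0^1\zeta^{\beta-1}\varphi\big(1+\zeta(\rho-1)\big)\,d\zeta .$$
As $g$ is smooth on $(0,\infty)$, $v\in C^j$ implies $v'\in C^j$. So $v$ is smooth, and $v'(1)=g(v(1))/(2\beta)\ne0$.

\smallskip\noindent\textbf{Step 2} (Outside the cone): As long as $|v-b|\le b/2$, Gronwall's lemma gives
$$|v-b|+|w|\le|v(1)-b|\exp\Big(C_0\int_1^\infty\big(m^{-1}+|k|\big)\Big).$$
For small $\varepsilon_0$ the solution is therefore global and obeys the stated bound. By \eqref{system}, $(v',w')=O(\rho^{-2})$, which gives the limit $(A,B)$ and the rate. For $\rho>1$ we have $k<0$, so
$$\big((v-b)w\big)'=\frac{w^2}m+|k|(v-b)g(v)>0 .$$
Since $w(1)=0$, it follows that $w\ne0$ on $(1,\infty)$ and that $(A-b)B>0$.
\end{proof}

\section{Construction of interior solutions}

We now follow the solutions which are regular at the origin up to the light cone.

\medskip\noindent\underline{\emph{Local solutions}}. For $0\le\lambda\le1$ consider
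\begin{equation}\label{rescaled}
\Delta U+f(U)=\lambda^2\Lambda(\Lambda+1)U,\qquad U(0)=1 .
\end{equation}
With the integrating factor $r^{d-1}(1-\lambda^2r^2)^\beta$, the equation for a regular radial solution reads
\begin{equation}\label{volterra}
U'(r)=r\int_0^1\zeta^{d-1}\frac{(1-\lambda^2\zeta^2r^2)^{\beta-1}}{(1-\lambda^2r^2)^\beta}\big[\lambda^2\alpha(\alpha+1)U-f(U)\big](\zeta r)\,d\zeta .
\end{equation}
On a small interval $[-r_0,r_0]$ independent of $\lambda$, Picard iteration gives a unique solution $U_\lambda$. It is even, takes values in $[\frac12,\frac32]$, and is Lipschitz in $\lambda^2$. By \eqref{volterra} it is smooth, so it defines a smooth radial function.

The soliton is $Q=U_0$. For $\lambda>0$, the function $u_\lambda=\lambda^{-\alpha}U_\lambda(\cdot/\lambda)$ solves \eqref{profile}. We let $(v_\lambda,w_\lambda)$ be the corresponding solution of \eqref{system}, and we put $q=\rho^\alpha Q$.

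\begin{lemma}[The soliton, cf.\ \cite{JL}]\label{soliton}
The function $Q$ is global and positive. As $\rho\to\infty$, we have $(q,Dq)\to(b,0)$ and $q-b=O(\rho^{-\gamma})$, and $q-b$ changes sign infinitely often.
\end{lemma}

\begin{proof}
The equation $D^2q+2\gamma Dq+g(q)=0$ is autonomous in $\log\rho$. Its energy $\frac12(Dq)^2+G(q)$ starts from $G(0)$ and has $D$-derivative $-2\gamma(Dq)^2$, which is negative for small $\rho$. Hence $(q,Dq)$ is bounded and $q$ never returns to $0$. By LaSalle's principle, $(q,Dq)\to(b,0)$.

This equilibrium is linearly stable, so the convergence is exponential in $\log\rho$. Then $z=\rho^\gamma(q-b)\not\equiv0$ solves
$$D^2z+\big(g'(b)-\gamma^2+O(\rho^{-c})\big)z=0$$
for some $c>0$. As $g'(b)>\gamma^2$, the function $z$ is bounded by Gronwall's lemma and oscillates by Sturm's theorem.
\end{proof}

Since $\alpha+\gamma=\frac d2-1$, this gives $Q=u_\infty+O(\rho^{1-d/2})$. Next, for each fixed $R$ and all small $\lambda$,
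\begin{equation}\label{core}
|U_\lambda-Q|+r|U_\lambda'-Q'|\le C_R\lambda^2r^2,\qquad 0\le r\le R .
\end{equation}
On $[0,r_0]$ this follows by inserting $|U_\lambda-Q|\lesssim\lambda^2$ into \eqref{volterra}. On $[r_0,R]$ it is the Lipschitz dependence of a regular ODE on the parameter $\lambda^2$.

\begin{proposition}[Interior solutions]\label{interior}
For $0<\lambda\le1$, the pair $(v_\lambda,w_\lambda)$ extends to $[0,1]$. It is continuous in $(\lambda,\rho)$, vanishes at $\rho=0$, and satisfies $v_\lambda>0$ on $(0,1]$. As $\lambda\to0$:
\begin{enumerate}
\item[(i)] $v_\lambda\to b$ uniformly on $[\rho_0,1]$, for every $\rho_0>0$;
\item[(ii)] the number of zeros of $v_\lambda-b$ in $(0,1)$ tends to infinity;
\item[(iii)] $|u_\lambda-Q_\lambda|\le C\rho^2Q_\lambda$ on $[0,\frac12]$, with $C$ independent of $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1} (Energy): By \eqref{EF},
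$$H_\lambda=\tfrac12(1-\rho^2)(Dv_\lambda)^2+G(v_\lambda)\qquad\text{satisfies}\qquad DH_\lambda=-2\gamma(Dv_\lambda)^2 .$$
Also $H_\lambda(0)=G(0)$, and $Dv_\lambda>0$ for small $\rho>0$. So $G(v_\lambda)\le H_\lambda<G(0)$ for $0<\rho<1$. Thus $v_\lambda$ is positive, bounded independently of $\lambda$, and cannot tend to $0$ at $\rho=1$. By \eqref{system} the solution extends to $[0,1]$, and it depends continuously on $\lambda$.

\smallskip\noindent\textbf{Step 2} (Convergence and oscillation): By \eqref{core}, $v_\lambda(\lambda\,\cdot)\to q$ in $C^1_{\rm loc}(0,\infty)$. Together with Lemma \ref{soliton}, this proves (ii). It also shows that
$$\lim_{R\to\infty}\lim_{\lambda\to0}H_\lambda(\lambda R)=0 .$$
Now $G(v_\lambda)\le H_\lambda(\lambda R)$ on $[\lambda R,1]$. Hence for each $\varepsilon>0$ there is $R$ such that, for all small $\lambda$,
\begin{equation}\label{trap}
|v_\lambda-b|\le\varepsilon,\qquad |q(\cdot/\lambda)-b|\le\varepsilon\qquad\text{on }[\lambda R,1].
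\end{equation}
This proves (i).

\smallskip\noindent\textbf{Step 3} (Comparison with the soliton): Let $\omega=g'(b)^{1/2}$. Fix $\varepsilon<b/2$ such that $|g'-\omega^2|\le\omega$ on $[b-\varepsilon,b+\varepsilon]$, and take $R$ as in \eqref{trap}. On $[0,\lambda R]$, (iii) follows from \eqref{core}.

On $[\lambda R,\frac12]$, the bound on $H_\lambda$ controls $Dv_\lambda$, and then \eqref{EF} controls $D^2v_\lambda$. So $z=v_\lambda-q(\cdot/\lambda)$ satisfies
$$|D^2z+2\gamma Dz+\omega^2z|\le\omega|z|+C\rho^2 .$$
For $E=((Dz)^2+\omega^2z^2)^{1/2}$ this gives $DE\le E+C\rho^2$, that is, $(E/\rho)'\le C$. By \eqref{core}, $E(\lambda R)\lesssim\lambda^2$. Therefore $E\lesssim\rho^2$. Since $u_\lambda/Q_\lambda-1=z/q(\cdot/\lambda)$ and $q(\cdot/\lambda)\ge b/2$, (iii) follows.
\end{proof}

\section{The shooting}\label{S:shoot}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1} (The angle): The vector $(b-v_\lambda,w_\lambda)$ does not vanish on $[0,1]$. Let $\theta_\lambda$ be its continuous polar angle, with $\theta_\lambda(0)=0$. On $(0,1)$ we have $k>0$, so by \eqref{system}
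$$\big((b-v)^2+w^2\big)\,\theta'=\frac{w^2}m+k(v-b)g(v)>0 .$$
The function $\lambda\mapsto\theta_\lambda(1)$ is continuous on $(0,1]$. It tends to $+\infty$ as $\lambda\to0$, by Proposition \ref{interior}(ii), because $v_\lambda=b$ only where $\theta_\lambda\in\frac\pi2+\pi\mathbb Z$. So for every large $n$ there is $\mu_n\in(0,1]$ with
$$\theta_{\mu_n}(1)=(n+1)\pi .$$
Since $\theta_\lambda(1)$ is bounded on compact subsets of $(0,1]$, we have $\mu_n\to0$.

\smallskip\noindent\textbf{Step 2} (Smoothness and zeros): By this choice, $w_{\mu_n}$ has exactly $n$ zeros in $(0,1)$, and $w_{\mu_n}(1)=0$. Hence $v_{\mu_n}(1)\ne b$, while $v_{\mu_n}(1)\to b$ by Proposition \ref{interior}(i). So Proposition \ref{exterior} applies for large $n$. It extends $u_{\mu_n}$ to a smooth positive solution $u_n$ on $\R^d$, and shows that $\Lambda u_n=\rho^{1-\alpha}v_{\mu_n}'$ has no zero in $[1,\infty)$. Thus $\Lambda u_n$ has exactly $n$ zeros in $(0,\infty)$.

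\smallskip\noindent\textbf{Step 3} (Asymptotics): The same two propositions give $\rho^\alpha u_n\to b$ uniformly on each $[\rho_0,\infty)$, which is (i). By Lemma \ref{soliton}, $\rho^\alpha Q_{\mu_n}\to b$ uniformly on these intervals too. So the quantities in \eqref{rel} and \eqref{abs} tend to $0$ uniformly on $[\rho_0,\infty)$.

On $[0,\rho_0]$, with $\rho_0\le\frac12$, Proposition \ref{interior}(iii) and $Q_\mu\lesssim\rho^{-\alpha}$ give
$$|u_n/Q_{\mu_n}-1|\le C\rho^2,\qquad |u_n-Q_{\mu_n}|\le C\rho^{2-\alpha}.$$
Letting $\rho_0\to0$ proves \eqref{rel}. It also proves \eqref{abs} when $d\le6$, since then $\alpha<\frac{d-2}2\le2$.
\end{proof}

\begin{proposition}[Failure of \eqref{abs} in high dimensions]\label{false}
Assume \eqref{range} and $d\ge7$. Let $u_n$ be any smooth solutions of \eqref{profile}, let $\mu_n\to0$, and let $\rho_0>0$. Then the sequence $\sup_{\rho\le\rho_0}|u_n-Q_{\mu_n}|$ is unbounded.
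\end{proposition}

\begin{proof}
Here $\alpha>\frac{d-3}2\ge2$. If the sequence were bounded, then $V_n=\mu_n^\alpha u_n(\mu_n\cdot)$ would satisfy $V_n-Q=o(\mu_n^2)$ uniformly on compact sets. But
$$\mu_n^{-2}\big[\Delta(V_n-Q)+f(V_n)-f(Q)\big]=\Lambda(\Lambda+1)V_n .$$
Passing to the limit in distributions gives $\Lambda(\Lambda+1)Q=0$. This is false, since that function equals $\alpha(\alpha+1)$ at the origin.
\end{proof}

\section{The renormalization map and its linearization}\label{S:ren}

From now on $d=3$, $n$ is fixed, and $P=(u_n,\Lambda u_n)$. The elementary Lemma \ref{bounds} shows that $P\in\X$. In this section we realize $P$ as a fixed point of a $C^1$ map whose derivative is a contraction plus a compact operator.

\begin{lemma}[Non-linear term]\label{nonlinear}
The map $F(\phi)=(0,f(\phi_0))$ is $C^1$ from $\X$ to $\{0\}\times H^1\subset\X$, and is Lipschitz on bounded sets. Each derivative $dF(\phi)$ is compact.
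\end{lemma}

\begin{proof}
By H\"older's inequality, $\phi_0\mapsto f(\phi_0)$ is $C^1$ from $L^{2p}$ to $L^2$, and $\phi_0\mapsto f'(\phi_0)$ is $C^1$ from $L^{3(p-1)}$ to $L^3$. Both derivatives are bounded on bounded sets. Now $3(p-1)\ge2p$, and $\nabla f(\phi_0)=f'(\phi_0)\nabla\phi_0$ with $L^3\cdot L^6\subset L^2$. So the first assertion follows from \eqref{sobolev}.

If $\phi\in C_c^\infty$, then $f'(\phi_0)\in C_c^1$, and $dF(\phi)h=(0,f'(\phi_0)h_0)$ is compact by Rellich's theorem. The general case follows because $C_c^\infty$ is dense and $dF$ is continuous.
\end{proof}

\noindent\underline{\emph{The flow}}. For $\bP=(\Phi,\Phi_t)$, equation \eqref{NLW} reads
\begin{equation}\label{duhamel}
\bP(t)=S(t)\phi+\int_0^tS(t-\tau)F(\bP(\tau))\,d\tau .
\end{equation}
By Lemma \ref{nonlinear} and Picard's theorem, this has a unique local solution $\cF_t(\phi)$ in $\X$. The data whose solutions exist on $[0,\frac12]$ form an open set, and on it the solution map into $C([0,\frac12],\X)$ is $C^1$. If $\phi\in H^2\times H^1$, then \eqref{duhamel} shows that the solution stays in $H^2\times H^1$. Solutions are bounded by \eqref{sobolev}, so the local energy inequality gives finite speed of propagation.

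The self-similar solution
$$\bU(t)=\cD_{1/(1-t)}P$$
is a smooth solution of \eqref{NLW}, and it is continuous in $\X$ for $0\le t<1$. By uniqueness for the linear wave equation it satisfies \eqref{duhamel}. So $\bU(t)=\cF_t(P)$.

\medskip\noindent\underline{\emph{Renormalization}}. For small $h\in\X$ define
$$\cR(h)=\cD_{1/2}\,\cF_{1/2}(P+h)-P .$$
This map is $C^1$, and $\cR(0)=0$. Let $L=d\cR(0)$.

\begin{proposition}[Linearized map]\label{linear}
We have $L=L_0+K$, where $\|L_0\|\le2^{-\kappa}$ and $K$ is compact.
\end{proposition}

\begin{proof}
Differentiating \eqref{duhamel} gives the decomposition, with
$$L_0=\cD_{1/2}S(\tfrac12),\qquad Kh=\cD_{1/2}\int_0^{1/2}S(\tfrac12-\tau)\,dF(\bU(\tau))\,d\cF_\tau(P)h\,d\tau .$$
The bound on $L_0$ follows from \eqref{scaling}. Suppose that $h_j\rightharpoonup0$. The integrands in $Kh_j$ are uniformly bounded, and for each $\tau$ they tend to $0$ in norm by Lemma \ref{nonlinear}. So $Kh_j\to0$ by dominated convergence.
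\end{proof}

\section{Finite codimensional stability}\label{S:stab}

\noindent\underline{\emph{Stable and unstable subspaces}}. We use one classical fact of Riesz theory \cite[Section IV.1]{EN}. If $K$ is compact and $r>\|L_0\|$, then the spectrum of $L_0+K$ in $\{|z|\ge r\}$ consists of finitely many eigenvalues, each of finite algebraic multiplicity.

We can therefore fix $\nu\in(0,\kappa)$ such that $L$ has no spectrum in $\{2^{-\nu}\le|z|<1\}$. The Riesz projections $\Pi^\pm$ give a real invariant splitting $\X=\X^-\oplus\X^+$, with $\dim\X^+<\infty$. For some $r_-<2^{-\nu}<r_+$,
\begin{equation}\label{dichotomy}
\|L^j\Pi^-\|\lesssim r_-^j,\qquad \|L^{-j}\Pi^+\|\lesssim r_+^{-j},\qquad j\ge0 .
\end{equation}
Since $C_c^\infty$ is dense, $\Pi^+$ maps it onto $\X^+$. Choose a subspace $Y\subset C_c^\infty$ which $\Pi^+$ maps bijectively onto $\X^+$. Then $\X=\X^-\oplus Y$.

\medskip\noindent\underline{\emph{Decaying sequences}}. Let $\ell$ be the Banach space of sequences $z=(z_j)_{j\ge0}$ in $\X$ with
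$$\|z\|_\ell=\sup_j2^{\nu j}\|z_j\|<\infty .$$

\begin{proposition}[Stable manifold]\label{stable}
There are $\delta,\delta_1>0$ and a $C^1$ Lipschitz map $\Gamma:\{\|h\|<\delta\}\to Y$ with the following property. The vector $\psi=\Gamma(h)$ is the only $\psi\in Y$ with $\|\psi\|<\delta_1$ for which the orbit $z_j=\cR^j(h+\psi)$ is defined for all $j$ and satisfies $\|z\|_\ell<\delta_1$. Moreover $\|\Gamma(h)\|+\|z\|_\ell\lesssim\|h\|$.
\end{proposition}

\begin{proof}
We apply the implicit function theorem at the origin to
$$\mathcal G(h;\psi,z)=\Big(z_0-h-\psi,\ \big(z_{j+1}-\cR(z_j)\big)_{j\ge0}\Big)\in\X\times\ell .$$
This map is $C^1$ near the origin of $\X\times Y\times\ell$. Indeed, $\cR(0)=0$, and for each small $z\in\ell$ the derivative $d\cR$ is continuous uniformly at the points of the compact set $\{0,z_0,z_1,\dots\}$.

It remains to invert the derivative of $\mathcal G$ in $(\psi,z)$ at the origin. That is, given $(h,e)\in\X\times\ell$, we must solve uniquely
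$$z_0-\psi=h,\qquad z_{j+1}-Lz_j=e_j .$$
By \eqref{dichotomy}, the solutions in $\ell$ of the recursion are exactly
$$z_j=L^j\zeta+\sum_{i<j}L^{j-1-i}\Pi^-e_i-\sum_{i\ge j}L^{j-1-i}\Pi^+e_i,\qquad \zeta\in\X^- .$$
The first equation becomes $\zeta-\psi=h+\sum_{i\ge0}L^{-1-i}\Pi^+e_i$. It determines $\zeta$ and $\psi$ uniquely, because $\X=\X^-\oplus Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1} (The manifold): Since $Y\subset H^\infty$, we have $\mathcal M\subset H^\infty$ and $H^\infty=(H^\infty\cap\X^-)\oplus Y$. The parameters $h$ range over a ball in $(H^\infty-P)\cap\X^-$, which is an affine space with direction $H^\infty\cap\X^-$. This space is the projection along $Y$ of the dense set $H^\infty-P$, so it is dense in $\X^-$. Hence $\mathcal M$ is a non-empty Lipschitz graph of codimension $\dim Y$ in $H^\infty$, and $P$ lies in its closure.

\smallskip\noindent\textbf{Step 2} (Blow up): By scaling we may take $T=1$. Let $\bP(0)=P+z_0\in\mathcal M$, and let $z\in\ell$ be the orbit of $z_0$. Put $t_j=1-2^{-j}$. By scaling and induction on $j$, the solution exists on $[0,1)$, and
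$$\cD_{2^{-j}}\bP(t_j+2^{-j}\tau)=\cF_\tau(P+z_j),\qquad 0\le\tau\le\tfrac12 .$$
At $t=t_j+2^{-j}\tau$ we have $1-t=2^{-j}(1-\tau)$. Therefore
$$(\Psi,\Omega)(t)=\cD_{1-t}\bP(t)-P=\cD_{1-\tau}\big(\cF_\tau(P+z_j)-\cF_\tau(P)\big).$$
The flow is Lipschitz near $P$, so
\begin{equation}\label{decay}
\|(\Psi,\Omega)(t)\|\lesssim\|z_j\|\lesssim(1-t)^\nu .
\end{equation}
With \eqref{sobolev}, this proves \eqref{typeI}. We deduce \eqref{sub}, \eqref{crit} and \eqref{super} from \eqref{decay} in Appendix \ref{A:norms}.
\end{proof}

\appendix

\section{Bounds on the self-similar profiles}

Let $A>0$ and $B\ne0$ be the constants given by Proposition \ref{exterior} for $u_n$, and put
$$P_*=(A\rho^{-\alpha},B\rho^{-\alpha-1}).$$

\begin{lemma}\label{bounds}
We have $P\in\X$, $\|P\|_{\cH^s}<\infty$ for $s_c<s\le2$, and $\|P-P_*\|_{\cH^1}<\infty$. If $\eta$ is as in Comment 4, then $\eta(T\cdot)P\in H^\infty$, and $\eta(T\cdot)P\to P$ in $\X$ as $T\to0$.
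\end{lemma}

\begin{proof}
At infinity, $v=A+O(\rho^{-1})$ and $Dv=\rho w/m=B\rho^{-1}+O(\rho^{-2})$. Solving \eqref{EF} for $D^2v$ and differentiating gives $D^jv=O(\rho^{-1})$ for all $j\ge1$. Hence
\begin{equation}\label{symbol}
|\nabla^ju_n|\lesssim_j\langle\rho\rangle^{-\alpha-j},\qquad |\nabla^j\Lambda u_n|\lesssim_j\langle\rho\rangle^{-\alpha-1-j}.
\end{equation}
In particular $\eta(T\cdot)P\in H^\infty$.

The functions $\nabla(u_n-A\rho^{-\alpha})$ and $\Lambda u_n-B\rho^{-\alpha-1}$ are $O(\rho^{-\alpha-1})$ at the origin and $O(\rho^{-\alpha-2})$ at infinity. Since $0<\alpha<\frac12$, both lie in $L^2$, and $u_n-A\rho^{-\alpha}\in L^6$. This is the claim on $P-P_*$.

For $s_c<s\le2$ and $\phi\in C_c^\infty$, Sobolev's inequality gives
\begin{equation}\label{sobolev2}
\|\phi\|_{\cH^s}\lesssim\|\nabla^2\phi_0\|_{L^r}+\|\nabla\phi_1\|_{L^r},\qquad \frac3r=\frac72-s .
\end{equation}
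The condition $s>s_c$ says exactly that $\langle\rho\rangle^{-\alpha-2}\in L^r$. So the smooth truncations of any pair obeying \eqref{symbol} are Cauchy for these norms. Such a pair therefore lies in $\X$ and satisfies \eqref{sobolev2}.

This applies to $P$. It also applies to $(1-\eta(T\cdot))P$, which obeys \eqref{symbol} uniformly for $T\le1$ and vanishes on $B_{1/T}$. The norm of the latter is thus $O(T^\kappa)$.
\end{proof}

\section{Behaviour of the Sobolev norms}\label{A:norms}

\begin{proof}[Proof of \eqref{sub}, \eqref{crit} and \eqref{super}]
We keep $T=1$ and $\bP(0)=P+z_0\in\mathcal M$. Note that $F(\cD_\lambda\phi)=\lambda\cD_\lambda F(\phi)$, and that $\{0\}\times H^1$ embeds in $\cH^s$ for $1\le s\le2$. For these $s$, Lemma \ref{nonlinear}, \eqref{scaling} and \eqref{decay} give
\begin{equation}\label{force}
\|F(\bP(t))\|_{\cH^s}\lesssim(1-t)^{s_c-s-1},\qquad
\|F(\bP(t))-F(\bU(t))\|_{\cH^s}\lesssim(1-t)^{s_c-s-1+\nu}.
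\end{equation}
Subtracting the Duhamel formulas for $\bP$ and $\bU$, we get
\begin{equation}\label{difference}
\|\bP(t)-\bU(t)-S(t)z_0\|_{\cH^s}\lesssim\int_0^t(1-\tau)^{s_c-s-1+\nu}\,d\tau .
\end{equation}

\noindent\textbf{Step 1} (Subcritical norms): For $1\le s<s_c$ the first bound in \eqref{force} is integrable on $[0,1)$. So $\bP$ is bounded in $\cH^s$, by \eqref{duhamel}. In particular $\Phi_t$ is bounded in $L^2$, and hence so is $\Phi$. Interpolation covers $0<s<1$.

\smallskip\noindent\textbf{Step 2} (Supercritical norms): For $s_c<s\le2$, Lemma \ref{bounds} shows that $z_0=\bP(0)-P$ has finite $\cH^s$ norm. By \eqref{scaling} and \eqref{difference},
$$\|(\Psi,\Omega)(t)\|_{\cH^s}\lesssim(1-t)^{s-s_c}\Big(1+\int_0^t(1-\tau)^{s_c-s-1+\nu}\,d\tau\Big)\to0 .$$

\noindent\textbf{Step 3} (Critical norm): Let $\pi_I$ be the Fourier projection onto $\{|\xi|\in I\}$. In this step $O(1)$ denotes terms bounded in $\cH^{s_c}$, a norm which $\cD_\lambda$ preserves.

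By Step 1, $\pi_{[0,1]}\bP=O(1)$. Since $z_0\in\X$, we have $\pi_{[1,\infty)}S(t)z_0=O(1)$. The right side of \eqref{difference} is bounded for $s=s_c$. Hence
$$\bP(t)=\pi_{[1,\infty)}\bU(t)+O(1)=\cD_{1/(1-t)}\,\pi_{[1-t,\infty)}P+O(1).$$
By Lemma \ref{bounds}, $\pi_{[1,\infty)}P$ and $\pi_{[1-t,1]}(P-P_*)$ are $O(1)$. So
$$\bP(t)=\cD_{1/(1-t)}\,\pi_{[1-t,1]}P_*+O(1).$$
For $0<a<3$, the unitary Fourier transform of $\rho^{-a}$ is $C_a|\xi|^{a-3}$, with $C_a>0$. As $2s_c+2\alpha=3$, the squared critical norms of the two components of $\pi_{[1-t,1]}P_*$ are
$$4\pi C_\alpha^2A^2\,|\log(1-t)|\qquad\text{and}\qquad4\pi C_{\alpha+1}^2B^2\,|\log(1-t)| .$$
This is \eqref{crit}. Both constants are positive because $AB\ne0$.
\end{proof}

\section{Lipschitz dependence in a local norm}

This appendix is needed only to compare the topology of our manifold with that of \cite{K}.

\begin{lemma}\label{lipschitz}
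After decreasing $\delta$, there is $R\ge1$ such that
$$\|\Gamma(h)-\Gamma(h')\|\lesssim\|h-h'\|_{H^2(B_{2R})\times H^1(B_{2R})},\qquad \|h\|,\|h'\|<\delta .$$
\end{lemma}

\begin{proof}
\textbf{Step 1} ($\Gamma$ is local): Unit vectors of $\X$ which vanish on $B_R$ tend weakly to $0$ as $R\to\infty$. By Proposition \ref{linear}, we can therefore fix $R\ge1$ and $r<2^{-\nu}$ such that $\|Le\|\le r\|e\|$ whenever $e$ vanishes on $B_R$.

Suppose that $z,z'\in\X$ are small and agree on $B_R$. By continuity of $d\cR$,
$$\|\cR(z)-\cR(z')\|\le2^{-\nu}\|z-z'\| .$$
By finite speed of propagation, $\cR(z)$ and $\cR(z')$ agree on $B_{2R-1}\supset B_R$.

Now let $h,h'$ be small and agree on $B_R$. Let $(z_j)$ and $(z_j')$ be the orbits of $h+\Gamma(h)$ and $h'+\Gamma(h)$. By induction, $z_j'$ is defined and small, and $\|z_j-z_j'\|\le2^{-\nu j}\|h-h'\|$. So $\|z'\|_\ell<\delta_1$. The uniqueness in Proposition \ref{stable} gives $\Gamma(h')=\Gamma(h)$.

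\smallskip\noindent\textbf{Step 2} (Conclusion): Take $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. For any small $h,h'$, Step 1 gives $\Gamma(h')=\Gamma(h+\chi(h'-h))$. Since $\Gamma$ is Lipschitz on a ball of $\X$, we get $\|\Gamma(h)-\Gamma(h')\|\lesssim\|\chi(h'-h)\|$, and the lemma follows.
\end{proof}

The norm of $\mathbb H$ in \cite{K} controls the $\dot H^4\times\dot H^3$ norm and the $L^2(B_1)$ norm. By Poincar\'e's inequality it controls the right side in Lemma \ref{lipschitz}. All norms on $Y$ are equivalent, so $\mathcal M$ is a Lipschitz graph for $\mathbb H$ as well.

\end{document}
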